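\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbf{BA}}
\newcommand{\DI}{\mathbf{DI}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fl}{\mathfrak{l}}
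\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vom}{{\boldsymbol{\omega}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reach}{\rightsquigarrow}

\title[Prescribed limit points]{Precompact orbits with prescribed limit points and the Bad versus Dirichlet dichotomy in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kleinbock and Rao proved that, for a norm $\nu$ on $\R^2$, the set of badly approximable numbers which are not $\nu$-Dirichlet improvable is either empty or of full Hausdorff dimension. They predicted the same for systems of linear forms with weights. We prove this prediction for all dimensions, weights and norms, and show that for the Euclidean norm the second alternative always holds. The dichotomy comes from a dynamical statement: for any compact invariant set $Y$ of a weighted diagonal flow on the space of lattices, the matrices whose trajectories are precompact and accumulate at every point of $Y$ form a set of full dimension. We prove the corresponding statement, along expanding horospheres, for every mixing $\Ad$-diagonalizable flow on a finite volume homogeneous space. This removes the loss of dimension in a theorem of Einsiedler, Kleinbock and Rao.
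\end{abstract}

\maketitle

\section{Introduction}

Fix $m,n\in\N$, put $d=m+n$, and fix positive weights $\vom=(\alpha_1,\dots,\alpha_m;\beta_1,\dots,\beta_n)$ with $\sum\alpha_i=\sum\beta_j=1$. By the weighted form of Dirichlet's theorem, for every real $m\times n$ matrix $A\in M_{m,n}$ and every $T>1$ the system
\[
|(A\mathbf q-\mathbf p)_i|\le T^{-\alpha_i}\quad(1\le i\le m),\qquad |q_j|<T^{\beta_j}\quad(1\le j\le n)
\]
has a solution $(\mathbf p,\mathbf q)\in\Z^m\times(\Z^n\smallsetminus\{0\})$. The matrix $A$ is \textit{badly approximable}, written $A\in\BA_\vom$, if
\[
\inf_{\mathbf p\in\Z^m,\ \mathbf q\in\Z^n\smallsetminus\{0\}}\ \max_i|(A\mathbf q-\mathbf p)_i|^{1/\alpha_i}\cdot\max_j|q_j|^{1/\beta_j}>0.
\]
Davenport and Schmidt \cite{DS} showed that Dirichlet's theorem can be improved by a constant factor for every badly approximable number. This may fail when the supremum norm, implicit above, is replaced by another norm, as in \cite{AD,KR1,KR2}.

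To make this precise, let $X_d=\SL_d(\R)/\SL_d(\Z)$ be the space of unimodular lattices in $\R^d$, and put
\[
u_A:=\begin{bmatrix}I_m&A\\0&I_n\end{bmatrix},\qquad \Lambda_A:=u_A\Z^d .
\]
For a norm $\nu$ on $\R^d$ let $\delta_\nu(\Lambda)$ be the least norm of a nonzero vector of a lattice $\Lambda$. The \textit{critical radius} $r_\nu$ is the maximum of $\delta_\nu$ on $X_d$, and the \textit{critical locus} $\cL_\nu\subset X_d$ is the compact set where it is attained. Following \cite{KR2}, write $A\in\DI_{\nu,\vom}$ if there is $c\in(0,1)$ such that
\begin{equation}\label{DI}
\Lambda_A\cap\diag\big((c/T)^{\alpha_1},\dots,(c/T)^{\alpha_m},T^{\beta_1},\dots,T^{\beta_n}\big)\{\mathbf v:\nu(\mathbf v)<r_\nu\}\ne\{0\}
\end{equation}
for all large $T$. Both properties are governed by the flow
\begin{equation}\label{flow}
g_t:=\diag(e^{\alpha_1t},\dots,e^{\alpha_mt},e^{-\beta_1t},\dots,e^{-\beta_nt})
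\end{equation}
on $X_d$. For instance, $A\in\BA_\vom$ if and only if $\{g_t\Lambda_A:t\ge0\}$ is precompact \cite[Theorem 2.5]{K}.

For any flow $F=\{g_t\}$ on a space $X$ and any $I\subset\R$, we write $g_I:=\{g_t:t\in I\}$ and $F_+:=g_{[0,\infty)}$. Let $\Omega(x)$ be the set of limit points of $g_tx$ as $t\to+\infty$. For $Y\subset X$ define
\[
\cS_Y:=\{x\in X: F_+x\text{ is precompact and }Y\subset\Omega(x)\}.
\]
Since $\Omega(x)$ is closed and $F$-invariant, $\cS_Y$ is empty unless $FY$ is precompact. A subset of a manifold is \textit{thick} if it has full Hausdorff dimension in every nonempty open set.

The main theorem of Kleinbock and Rao \cite[Theorem 1.3]{KR3} concerns the case $m=n=1$: if $F\Lambda$ is precompact in $X_2$, then the numbers $A$ for which $F_+\Lambda_A$ is precompact and has $\Lambda$ in its closure form a set of dimension $1$. They deduced that $\BA\smallsetminus\DI_\nu$ is either empty or of full dimension, and predicted in \cite[\S5]{KR3} that this dichotomy holds for all $m,n,\vom$. Their proof relies on continued fractions.

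The closest later work is that of Einsiedler, Kleinbock and Rao \cite{EKR}. Let $\Gamma$ be a lattice in a Lie group $G$ of positive dimension, let $X=G/\Gamma$, and let $m_X$ be the invariant probability measure. Suppose that $g_t=\exp(t\xi_0)$ is \textit{$\Ad$-diagonalizable}, meaning that $\ad\xi_0$ is diagonalizable over $\mathbb C$. The Lie algebra of $G$ splits as $\fg=\fh\oplus\fz\oplus\fh^-$ according to whether the eigenvalues have positive, zero or negative real part. The corresponding connected subgroups $H$, $Z$, $H^-$ are called \textit{expanding}, \textit{neutral} and \textit{contracting}.

\begin{thm}[\cite{EKR}, Theorem 1.3]\label{known}
Suppose that $G$ has discrete center, $\Gamma$ is non-uniform, and $F$ is $\Ad$-diagonalizable and mixing on $(X,m_X)$. If $Fy$ is precompact, then $\cS_{\{y\}}$ meets every nonempty open set in dimension at least $\dim X-\dim Z+1$.
\end{thm}

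This gives full dimension only when $\dim Z=1$. For the flow \eqref{flow} one has $\dim Z\ge d-1$, and $\dim Z=m^2+n^2-1$ when the weights are equal. The loss arises because the trajectories constructed along a given $H$-orbit approach $zy$ for some small uncontrolled $z\in Z$, and not necessarily $y$ itself \cite[Theorem 2.5]{EKR}. For the same reason, when $d\ge3$ the theorem does not produce any matrix $A$ with $\Lambda_A\in\cS_{\{y\}}$.

Our first main theorem removes the loss.

\begin{thm}\label{general}
Let $F$ be an $\Ad$-diagonalizable one-parameter subgroup of a Lie group $G$ which is mixing on $X=G/\Gamma$. Let $Y\subset X$ be such that $FY$ is precompact. Then for every $x\in X$ the set $\{h\in H:hx\in\cS_Y\}$ is thick in $H$, and $\cS_Y$ is thick in $X$.
\end{thm}

For unequal weights the group $\{u_A\}$ is a proper subgroup of $H$, so Theorem \ref{general} says nothing about matrices. A different argument gives our second main theorem.

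\begin{thm}\label{matrices}
Let $m,n,\vom$ be arbitrary, let $F$ be as in \eqref{flow}, and let $Y\subset X_d$ be such that $FY$ is precompact. Then for every $\Lambda\in X_d$ the set $\{A\in M_{m,n}:u_A\Lambda\in\cS_Y\}$ is thick in $M_{m,n}$.
\end{thm}

\begin{rem}
Compact $F$-invariant sets can have dimension greater than $\dim X-\eps$, for any $\eps>0$ \cite{KM1}. So in the setting of Theorem \ref{general} there is a thick set of points whose forward orbit closure is compact and has dimension greater than $\dim X-\eps$. This was known when $\dim Z=1$ \cite[Corollary 1.5]{EKR}. For $Y=\varnothing$ the sets in our theorems are even hyperplane absolute winning, by recent work of Wu \cite{W1,W2}, but winning fails once a limit point is prescribed \cite[Remark 1.4]{KR3}. Diagonalizability cannot be dropped from Theorem \ref{general}: the product of the geodesic and horocycle flows on $X_2\times X_2$ is mixing, and its precompact orbits do not form a thick set.
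\end{rem}

Theorem \ref{matrices} yields the predicted dichotomy. Its second half is due to Kleinbock and Rao \cite[Proposition 4.1]{KR2}.

\begin{thm}\label{dichotomy}
Let $m,n,\vom$ and the norm $\nu$ on $\R^d$ be arbitrary. If some lattice in $\cL_\nu$ has a precompact $F$-orbit, then $\BA_\vom\smallsetminus\DI_{\nu,\vom}$ is thick. Otherwise $\BA_\vom\subset\DI_{\nu,\vom}$.
\end{thm}

The supremum norm always falls under the second alternative \cite{KR2}. The Euclidean norm always falls under the first, as was shown for $d=2$ in \cite{KR3}:

\begin{thm}\label{euclid}
If $\nu$ is the standard Euclidean norm on $\R^d$, then $\BA_\vom\smallsetminus\DI_{\nu,\vom}$ is thick for all $m,n,\vom$.
\end{thm}

The paper is arranged as follows. In \S\ref{loci} we derive Theorems \ref{dichotomy} and \ref{euclid} from Theorem \ref{matrices}. In \S\ref{random} we reduce both main theorems to a connecting property: one must be able to get arbitrarily close to a target without leaving a compact set that is independent of the precision. In \S\ref{holonomy} we prove this property for $H$, by showing that the neutral displacements realized by bounded trajectories form a group, and that this group is $Z$. In \S\ref{lattices} we prove it for $\{u_A\}$, by showing that the points reachable from the source and the points from which the target is reachable form two sets of nearly full dimension, and that any two such sets can be joined in bounded time. Some open questions are listed in \S\ref{questions}.

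\section{Critical loci which meet precompact orbits}\label{loci}

\begin{proof}[Proof of Theorem \ref{dichotomy}, assuming Theorem \ref{matrices}]
For $0<c\le1$ put
\[
a_c:=\diag(c^{\alpha_1/2},\dots,c^{\alpha_m/2},c^{\beta_1/2},\dots,c^{\beta_n/2}),\qquad b_c:=c^{-1/d}a_c\in\SL_d(\R).
\]
With $T=\sqrt c\,e^t$, the diagonal matrix in \eqref{DI} is $g_{-t}a_c$. Hence $A\in\DI_{\nu,\vom}$ if and only if, for some $c\in(0,1)$,
\begin{equation}\label{DIdyn}
\delta_\nu(a_c^{-1}g_t\Lambda_A)<r_\nu\quad\text{for all large }t.
\end{equation}

Suppose that $\Lambda\in\cL_\nu$ has a precompact orbit. Choose $c_0\in(0,1)$ such that $\nu(a_c\mathbf v)\le\nu(\mathbf v)/2$ for all $c\le c_0$ and all $\mathbf v$, and let $Y:=\{b_c\Lambda:c_0\le c\le1\}$. Since $b_c$ commutes with $F$, the set $FY$ is precompact. Let $\Lambda_A\in\cS_Y$, so that $A\in\BA_\vom$. If $c_0\le c<1$, then $b_c\Lambda\in\Omega(\Lambda_A)$ and $\delta_\nu(a_c^{-1}b_c\Lambda)=c^{-1/d}r_\nu>r_\nu$. If $c<c_0$, then $\Lambda\in\Omega(\Lambda_A)$ and $\delta_\nu(a_c^{-1}\Lambda)\ge2r_\nu$. Thus \eqref{DIdyn} fails for every $c$. By Theorem \ref{matrices} such $A$ form a thick set.

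Now suppose that no lattice in $\cL_\nu$ has a precompact orbit, and let $A\in\BA_\vom$. The compact invariant set $\Omega(\Lambda_A)$ is disjoint from $\cL_\nu$, so $\delta_\nu<r_\nu$ on it. By compactness and continuity, \eqref{DIdyn} holds for $c$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}]
We find a lattice in $\cL_\nu$ whose orbit under the full diagonal group is precompact. Let $g\Z^d\in\cL_\nu$. A densest lattice is perfect, so its Gram matrix $g^\top g$ is proportional to a rational matrix $R$ (see \cite[Chapter 3]{Ma}). The determinant of a generic symmetric matrix is irreducible, hence so is $\det(xR-S)$ as a polynomial in $x$ and the entries of a symmetric matrix $S$. By Hilbert's irreducibility theorem there is a rational symmetric $S$ such that $M:=R^{-1}S$ has irreducible characteristic polynomial over $\Q$.

The matrix $gMg^{-1}$ is symmetric, so $M':=kgMg^{-1}k^{-1}$ is diagonal for some $k\in\operatorname{SO}(d)$. The lattice $\Lambda:=kg\Z^d$ belongs to $\cL_\nu$. Fix a nonzero $\mathbf v\in\Lambda$. By irreducibility, every vector of $\Lambda$ has the form $\varphi(M')\mathbf v$, where $\varphi\in\Q[x]$ has degree less than $d$ and coefficients with bounded denominators. In particular no coordinate $v_i$ vanishes. The product of the coordinates of $\varphi(M')\mathbf v$ is $\det\varphi(M)\prod v_i$, which is bounded away from zero for $\varphi\ne0$. Mahler's criterion now shows that the diagonal orbit of $\Lambda$ is precompact, and Theorem \ref{dichotomy} applies.
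\end{proof}

\section{Random trajectories and a connecting property}\label{random}

In this section $G$ is connected, $F$ is $\Ad$-diagonalizable, and $U$ is a nontrivial connected subgroup of $H$ normalized by $F$. The group $U$ is nilpotent, so it has a bi-invariant Haar measure $m_U$. Put $\Phi_t(g):=g_tgg_{-t}$.

Fix an inner product on $\fg$ whose Hermitian extension makes the eigenspaces of $\ad\xi_0$ orthogonal. It defines right-invariant Riemannian metrics on $G$ and on its connected Lie subgroups, and a metric $\dist$ on $X$. For an element $p$ of such a subgroup $P$, let $|p|$ be its distance to $e$ in $P$, and let $P(r):=\{p\in P:|p|<r\}$. Then $|pp'|\le|p|+|p'|$ and $\dist(px,x)\le|p|$. Also there is $\lambda>0$ such that for $t\ge0$, $h\in H$, $z\in Z$ and $h^-\in H^-$,
\begin{equation}\label{contract}
|\Phi_{-t}(h)|\le e^{-\lambda t}|h|,\qquad|\Phi_{\pm t}(z)|=|z|,\qquad|\Phi_t(h^-)|\le e^{-\lambda t}|h^-|,
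\end{equation}
and the first inequality also holds in the metric of $U$. We denote open balls in $X$ by $B(x,\rho)$, and the closed $\eps$-neighborhood of $K\subset X$ by $K^\eps$. The latter is compact if $K$ is.

Consider the following \textit{equidistribution} and \textit{connecting} properties of $U$.
\begin{enumerate}
\item[(E)] For every open $O\subset X$, compact $Q\subset X$ and $r>0$,
\[
\liminf_{t\to+\infty}\ \inf_{x\in Q}\ \frac{m_U(\{u\in U(r):g_tux\in O\})}{m_U(U(r))}\ \ge\ m_X(O).
\]
\item[(C)] For every compact $Q\subset X$, compact $F$-invariant $Y\subset X$ and $r>0$, there is a compact $K\subset X$ as follows. For all $x\in Q$, $y\in Y$ and $\eps>0$ there are $u\in U(r)$ and $t\ge0$ with
\[
g_{[0,t]}ux\subset K\quad\text{and}\quad\dist(g_tux,y)<\eps.
\]
\end{enumerate}
The point of (C) is that $K$ does not depend on $\eps$.

\begin{prop}\label{reduction}
Suppose that {\rm(E)} holds, and let $Y$ be compact and $F$-invariant. If $Y=\varnothing$, or if {\rm(C)} holds, then $\{u\in U:ux_0\in\cS_Y\}$ is thick in $U$ for every $x_0\in X$.
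\end{prop}

The proof is a probabilistic version of the Cantor set construction of \cite{KM1}, with visits to the target inserted at sparse times as in \cite{KR3,EKR}. We first set up notation that will be used again in \S\ref{lattices}.

Fix $0<r\le1$ and normalize $m_U(U(r))=1$. Fix a precompact open set $O\subset X$ with $m_X(O)>1/2$, and put $Q:=\overline O$. By (E), every large enough $T$ satisfies
\begin{equation}\label{T}
e^{-\lambda T}\le\tfrac12,\qquad m_U(\{u\in U(r):g_Tux\in O\})\ge\tfrac12\quad\text{for all }x\in Q.
\end{equation}
A \textit{step} from $x\in Q$ is a pair $(u,\tau)\in U(r)\times[T,\infty)$ with $g_\tau ux\in O$. In a \textit{regular step}, $\tau=T$ and $u$ is chosen uniformly at random from the set in \eqref{T}. Given consecutive steps $(u_j,\tau_j)$ starting at $x_0\in Q$, put $w_0:=e$ and
\[
x_j:=g_{\tau_j}u_jx_{j-1},\qquad t_j:=\tau_1+\dots+\tau_j,\qquad w_j:=\Phi_{-t_{j-1}}(u_j)w_{j-1},
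\]
so that $x_j=g_{t_j}w_jx_0$. By \eqref{contract} and \eqref{T} the sequence $w_j$ converges to some $w_\infty$, and for $0\le j\le k\le\infty$ we have $w_k=\Phi_{-t_j}(v)w_j$ with $v\in U(2r)$. In particular $w_k\in U(2r)$, and for $1\le j\le k\le\infty$,
\begin{equation}\label{shadow}
\dist(g_{t_{j-1}+s}w_kx_0,\ g_su_jx_{j-1})\le2e^{-\lambda(\tau_j-s)}\qquad(0\le s\le\tau_j).
\end{equation}

Suppose that the steps are random and that, given the past, the law of the $j$th step is at most $M_j$ times a fixed probability measure of the form $m_U|_{U(r)}\otimes\varsigma_j$. A regular step has this property with $M_j=2$. Under the product of these fixed measures, $w_j$ is a left translate of $u_1$ by an element independent of $u_1$. Hence for $j\ge1$,
\begin{equation}\label{density}
\text{the law of }w_j\text{ is at most }M_1\cdots M_j\cdot m_U|_{U(2r)}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{reduction}]
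Right translations are isometries of $U$ and $x_0$ is arbitrary. So it suffices to show that the set has full dimension in $U(2r)$ for each $r\le1$. Choose $O\supset Y\cup\{x_0\}$, and let $T$ satisfy \eqref{T}.

If $Y\ne\varnothing$, take $K$ from (C). Let $(y_k)$ be a sequence in $Y$ in which every point of a countable dense subset of $Y$ occurs infinitely often. Given $k$, choose $\ell\ge T$ with $2e^{-\lambda\ell}<1/k$. Apply (C) with $y=y_k$ and with $\eps$ so small that the trajectory goes on to follow that of $y_k$ closely for time $\ell$. For each $x\in Q$ we obtain $u\in U(r)$ and $t\ge0$ with
\begin{equation}\label{special}
g_{[0,t+\ell]}ux\subset\operatorname{int}(K\cup Y)^1,\qquad\dist(g_tux,y_k)<1/k,\qquad g_{t+\ell}ux\in O.
\end{equation}
These conditions are open in $(u,x)$. So $Q$ can be partitioned into finitely many Borel sets, each with a time $t$ and a nonempty open set $V\subset U(r)$, such that \eqref{special} holds for all $x$ in that set and all $u\in V$. In a \textit{step of type $k$} we choose $u$ uniformly in $V$ and put $\tau=t+\ell$. Its law is dominated as above, with some constant $N_k\ge1$.

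Choose $j_1<j_2<\cdots$ with $2^{j_k}\ge N_1\cdots N_k$. Let the $j_k$th step be of type $k$, and let all other steps be regular. If $Y=\varnothing$, let all steps be regular. By \eqref{shadow} and \eqref{special}, the trajectory $F_+w_\infty x_0$ is precompact, and it passes within $2/k$ of $y_k$ during the $j_k$th step. Thus $w_\infty x_0\in\cS_Y$.

By \eqref{density} the law of $w_j$ is at most $4^jm_U$, and $w_j$ is within $2e^{-\lambda Tj}$ of $w_\infty$. For $\rho<1$ take $j=\lceil\log(1/\rho)/\lambda T\rceil$. The probability that $w_\infty$ lies in a given ball of radius $\rho$ is then at most
\[
4^jm_U(U(3\rho))\le C\rho^{\dim U-(\log4)/\lambda T}.
\]
By the mass distribution principle our set has dimension at least $\dim U-(\log4)/\lambda T$ in $U(2r)$. Now let $T\to\infty$.
\end{proof}

\section{Holonomy in the neutral subgroup}\label{holonomy}

Here we prove Theorem \ref{general}. Mixing forces $X$ to be connected. Replacing $G$ by the universal cover of its identity component, we may assume that $G$ is connected and simply connected. The groups $H$ and $H^-$ are nontrivial, since otherwise ($G$ being unimodular) the flow would be isometric.

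Property (E) for $H$ is a standard consequence of mixing, see \cite[\S2.2]{KM1} or \cite[Proposition 3.1]{EKR}. Indeed, let $V$ be a small piece of $H(r)$ and $W$ a small neighborhood of $e$ in $ZH^-$. The indicator functions of the sets $WVx$, $x\in Q$, form a compact subset of $L^2(X)$, so mixing applies to them uniformly. By \eqref{contract}, $g_twhx$ stays close to $g_thx$ for $w\in W$, and (E) follows. By reversing time, the same holds for $H^-$.

Let $\cE$ be the set of points with precompact $F$-orbit. By \eqref{contract}, the group $ZH^-$ preserves precompactness of forward orbits, and $ZH$ preserves precompactness of backward orbits. Applying Proposition \ref{reduction} with $Y=\varnothing$ first to $H$ and then to $H^-$, we see that $\cE$ is dense.

We will use two elementary facts. The first is that for every compact $Q$ and $r>0$ there is $T$ such that for all $x,y\in Q$,
\begin{equation}\label{landing}
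g_Thx=zh^-y\quad\text{for some }h\in H(r),\ z\in Z(r),\ h^-\in H^-(r).
\end{equation}
To see this, note that $H(r/2)Z(r)H^-(r)$ is a neighborhood of $e$. Applying (E) to finitely many small balls covering $Q$, we get $g_Th_1x=h_2zh^-y$ with $h_1,h_2\in H(r/2)$. Then take $h=\Phi_{-T}(h_2)^{-1}h_1$. The second fact allows us to concatenate trajectories: if $h,h'\in H$ and $h'':=\Phi_{-t}(h')h$, then
\begin{equation}\label{concat}
\dist(g_sh''x,g_shx)\le|h'|\quad(0\le s\le t),\qquad g_{t+s}h''x=g_sh'(g_thx).
\end{equation}

Call a sequence $t_i\to+\infty$ \textit{admissible} if $\Ad(g_{t_i})|_\fz\to\mathrm{id}$. In that case $\Phi_{t_i}(z)\to z$ for all $z\in Z$. Admissible sequences exist because the maps $\Ad(g_t)|_\fz$ are orthogonal.

\begin{defn}
For $x,y\in\cE$ and a compact $K\subset X$, write $x\reach_Ky$ if there are $h_i\to e$ in $H$ and an admissible sequence $(t_i)$ such that $g_{t_i}h_ix\to y$ and, for every $\eps>0$, we have $g_{[0,t_i]}h_ix\subset K^\eps$ for all large $i$. Write $x\reach y$ if this holds for some $K$.
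\end{defn}

\begin{lem}\label{basic}
The following hold for points of $\cE$.
\begin{enumerate}
\item[(a)] The relation $\reach_K$ is transitive, and $\{y:x\reach_Ky\}$ is closed in $\cE$.
\item[(b)] If $x\reach_Ky$ and $z\in Z(R)$, then $zx\reach_{K^R}zy$.
\item[(c)] For every compact $F$-invariant $Y$ and $r>0$ there is $K$ such that for all $x,y\in Y$ we have $x\reach_Kzy$ for some $z\in Z(r)$.
\item[(d)] Let $(t_i)$ be admissible. If $g_{t_i}x\to w$, then $x\reach w$. If $g_{-t_i}x\to w$, then $w\reach x$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For transitivity use \eqref{concat}. First choose the trajectory for the second relation, and then choose the one for the first relation to end sufficiently close to the intermediate point. Closedness follows by a diagonal argument.

(b) We have $zh_iz^{-1}\to e$ in $H$ and $g_s(zh_iz^{-1})zx=\Phi_s(z)g_sh_ix$.

(c) Take $T$ from \eqref{landing} for $Q=Y$ and $r/2$. Choose $s_i\to\infty$ such that $i+T+s_i$ is admissible, and write $g_Th_ig_ix=z_ih_i^-g_{-s_i}y$ as in \eqref{landing}. Consider the trajectory of $\Phi_{-i}(h_i)x$ up to time $i+T+s_i$. It stays in $Y^r$, except during $[i,i+T]$, when it lies in $g_{[0,T]}Y^r$. It ends at $\Phi_{s_i}(z_i)\Phi_{s_i}(h_i^-)y$, which converges along a subsequence to a point of $Z(r)y$.

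(d) The first claim is immediate. For the second, write $g_{-t_i}x=z_ih_i^-h_iw$ with all three factors tending to $e$. Then $g_sh_iw=\Phi_s(z_ih_i^-)^{-1}g_{s-t_i}x$, and \eqref{contract} applies.
\end{proof}

Fix a base point $o\in\cE$ and put
\[
\Sigma:=\{z\in Z:o\reach zo\}.
\]
This is an analogue, for bounded trajectories, of Brin's transitivity group \cite{Br}. It is dense in $Z$, by Lemma \ref{basic}(c) applied to $o$ and $z_0o$ for arbitrary $z_0\in Z$. Call $A\subset Z$ \textit{tame} if it is precompact and there is one compact set $K$ with $o\reach_Kao$ for all $a\in A$. Thus $\Sigma$ is a countable union of tame sets. Our aim is to show that every compact subset of $Z$ is tame.

For subsets $A,W$ of a group, let $\langle A;W\rangle$ be the set of products $a_1\cdots a_k$, with $k\ge1$ and $a_i\in A$, all of whose \textit{initial products} $a_1\cdots a_i$, $1\le i\le k$, lie in $W$. Consider the chain $o\reach a_1o\reach a_1a_2o\reach\cdots$. By Lemma \ref{basic}(a) and (b), finite unions, products and closures of tame sets are tame, and
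\begin{equation}\label{words}
A\text{ tame},\ W\text{ precompact}\quad\Longrightarrow\quad\overline{\langle A;W\rangle}\text{ tame}.
\end{equation}

\begin{lem}\label{inverse}
If $A$ is tame, then so is $A^{-1}$. In particular, $\Sigma$ is a group.
\end{lem}

\begin{proof}
Let $W$ be an open ball in $Z$ containing $Z(1)\cup Z(1)A$. Since $\Sigma$ is dense, we can add finitely many elements to $A$ to get a tame set $A'$ such that $wA'$ meets $Z(1)$ for every $w\in\overline W$. For such $w$ let $\mathcal R(w)$ be the closure of $w\langle A';w^{-1}W\rangle$. It is a compact subset of $\overline W$ which meets $Z(1)$. Since $W$ is open, $w'\in\mathcal R(w)$ implies $\mathcal R(w')\subset\mathcal R(w)$.

By Zorn's lemma one of these sets, say $\mathcal R$, is minimal, and then $\mathcal R(w)=\mathcal R$ for all $w\in\mathcal R$. Take $w\in\mathcal R\cap Z(1)$ and $a\in A$. Then $wa\in\mathcal R(w)=\mathcal R$, so $w\in\mathcal R(wa)$. Therefore $a^{-1}=(wa)^{-1}w$ lies in the closure of $\langle A';W^{-1}W\rangle$, which is tame by \eqref{words}.
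\end{proof}

\begin{lem}\label{su}
The relation $\reach$ is a $Z$-invariant equivalence relation on $\cE$, which we now denote by $\sim$. If $x,y\in\cE$ and $y\in Hx\cup H^-x$, then $x\sim y$.
\end{lem}

\begin{proof}
Lemma \ref{inverse} holds for every base point, and this gives reflexivity. Suppose that $x\reach y$. By Lemma \ref{basic}(c), $y\reach zx$ for some $z\in Z$. Then $x\reach zx$, so $x\reach z^{-1}x$ by Lemma \ref{inverse}. Hence $zx\reach x$, and $y\reach x$.

If $y\in H^-x$, choose an admissible sequence along which $g_{t_i}x$ converges to some $w$. Then $g_{t_i}y\to w$ as well, and $x\sim w\sim y$ by Lemma \ref{basic}(d). If $y\in Hx$, use $g_{-t_i}$ instead.
\end{proof}

Define $\fl:=\{\xi\in\fz:\exp([-1,1]\xi)\text{ is tame}\}$.

\begin{lem}\label{ideal}
The set $\fl$ is an ideal of $\fz$. If $L$ is the corresponding connected Lie subgroup, then compact subsets of $L$ are tame, and every tame set is covered by finitely many cosets of $L$. Moreover, $\mathfrak n:=\fh\oplus\fl\oplus\fh^-$ is an ideal of $\fg$.
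\end{lem}

\begin{proof}
Clearly $\fl$ is closed under scalar multiplication. It is closed under addition by \eqref{words} and the formula $\exp(\xi+\zeta)=\lim_k(\exp(\xi/k)\exp(\zeta/k))^k$, in which the initial products are bounded. It is invariant under $\Ad(\Sigma)$, hence by density under $\Ad(Z)$. So it is an ideal. Coordinates of the second kind show that a neighborhood of $e$ in $L$ is tame, and therefore so is every compact subset of $L$.

Next we adapt the proof of Cartan's closed subgroup theorem. Let $\fm$ be a complement to $\fl$ in $\fz$. Every $z\in Z$ near $e$ is uniquely of the form $\exp(\xi)\exp(q(z))$ with small $\xi\in\fl$ and $q(z)\in\fm$, and the map $q$ is analytic. Suppose that a tame set contains a sequence $z_i\to e$ with $\zeta_i:=q(z_i)\ne0$. Then $\{\exp(\pm\zeta_i)\}$ is tame, and we may assume that $\zeta_i/\|\zeta_i\|\to\zeta\in\fm$. Every element of $\exp([-1,1]\zeta)$ is a limit of powers of $\exp(\pm\zeta_i)$ with bounded initial products. So $\zeta\in\fl$ by \eqref{words}, which is absurd. Thus all elements of a tame set which are close enough to $e$ lie in $L$. Applying this to $AA^{-1}$, we see that a tame set $A$ meets only finitely many cosets of $L$. In particular $\Sigma/L$ is countable. Since $L$ is second countable, $q$ takes only countably many values on $\Sigma$.

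For $h$ and $h^-$ in small balls $V\subset H$ and $V^-\subset H^-$ about $e$, write
\[
h^-h^{-1}=h_1\,\tau(h,h^-)\,h_1^-,\qquad h_1\in H,\quad\tau(h,h^-)\in Z,\quad h_1^-\in H^-.
\]
The map $\tau$ is analytic, and it equals $e$ if either argument does. Suppose that $ho$ and $h^-o$ lie in $\cE$, and put $x:=h_1^-ho$ and $\tau:=\tau(h,h^-)$. Then $\tau x=h_1^{-1}h^-o$. The forward orbit of $x$ and the backward orbit of $\tau x$ are precompact, so both points lie in $\cE$. By Lemma \ref{su}, $x\sim ho\sim o\sim h^-o\sim\tau x\sim\tau o$. That is, $\tau(h,h^-)\in\Sigma$.

By Proposition \ref{reduction} with $Y=\varnothing$, the sets $P:=\{h\in V:ho\in\cE\}$ and $P^-:=\{h^-\in V^-:h^-o\in\cE\}$ are thick in $V$ and $V^-$. Fix $h^-\in P^-$. The analytic map $h\mapsto q(\tau(h,h^-))$ takes countably many values on $P$, so one of its level sets has dimension greater than $\dim H-1$. The map is therefore constant, and its value at $e$ is $0$. As $P^-$ is dense in $V^-$, we get $q\circ\tau\equiv0$, that is, $\log\tau$ takes values in $\fl$. For $\xi\in\fh$ and $\zeta\in\fh^-$, the mixed derivative of $\log\tau(\exp s\xi,\exp t\zeta)$ at $s=t=0$ is the $\fz$-component of $[\xi,\zeta]$. Hence $[\fh,\fh^-]\subset\mathfrak n$. Since $\fz$ normalizes $\fh$, $\fl$ and $\fh^-$, it follows that $\mathfrak n$ is an ideal.
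\end{proof}

If $G$ is simple, this already gives $\fl=\fz$. In general we need a fact about dense subgroups. The second case of its proof is the commutator iteration of Solovay and Kitaev, see \cite{DN}.

\begin{lem}\label{dense}
Let $\Delta$ be a finitely generated dense subgroup of a nontrivial connected and simply connected Lie group $R$. Then $\langle S;W\rangle$ is infinite for some finite $S\subset\Delta$ and compact $W\subset R$.
\end{lem}

\begin{proof}
Suppose first that $R\ne R':=[R,R]$, and let $\pi:R\to R/R'\cong\R^k$ be the projection. Being dense and finitely generated, $\pi(\Delta)$ has rank greater than $k$. Choose $s_0,\dots,s_k\in\Delta$ whose images are linearly independent over $\Z$. After inverting some of them, there is a nontrivial real relation $\sum c_i\pi(s_i)=0$ with $c_i\ge0$. Follow the lattice path $(\lfloor tc_i\rfloor)_i$, $t\ge0$, changing one coordinate at a time. This gives an infinite word in $S_0:=\{s_0,\dots,s_k\}$ whose initial products have distinct and bounded images under $\pi$. Let $W_0\ni e$ be a compact set whose image contains all these images, and let $W_1\supset W_0$ be open and precompact.

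The group $[\Delta,\Delta]$ is dense in $R'$. By compactness it has a finite subset $S_1$ such that $wS_1$ meets $W_1$ for every $w\in\overline{W_1}S_0\cap W_0R'$. After each letter of the word, insert a letter of $S_1$ which brings the initial product back to $W_1$. This does not change the images under $\pi$, so we can take $S=S_0\cup S_1$ and $W=\overline{W_1}\cup\overline{W_1}S_0$.

Now suppose that $R=R'$, and fix a right-invariant metric on $R$. Every element $\xi$ of its Lie algebra is a sum $\sum_{i=1}^N[\xi_i,\zeta_i]$ with $\|\xi_i\|,\|\zeta_i\|\le C\|\xi\|^{1/2}$, where $N$ and $C$ are fixed. Let $\delta_0$ be small, put $\delta_j:=2^{-j}\delta_0$, and let $S\subset\Delta\cap R(2)$ be a finite symmetric set which is $\delta_0$-dense in $R(1)$. We claim that each $g\in R(1)$ is within $\delta_j$ of a word in $S$ whose initial products lie in $R(\rho_j)$, where $\rho_0=2$ and $\rho_{j+1}=\rho_j+O(\delta_j^{1/2})$.

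Assume this for $j$, and let $w$ be such a word for $g$. Write $gw^{-1}=\exp\xi$ with $\|\xi\|=O(\delta_j)$, and decompose $\xi$ as above. Let $a_i$ and $b_i$ be such words for $\exp\xi_i$ and $\exp\zeta_i$. By the Campbell--Hausdorff formula, $c:=\prod_ia_ib_ia_i^{-1}b_i^{-1}$ is within $O(\delta_j^{3/2})$ of $\exp\xi$. So $cw$ is within $\delta_{j+1}$ of $g$, provided $\delta_0$ is small. Every initial product of the word $cw$ is an initial product of one of the words $a_i$, $b_i$, $w$ (possibly empty), multiplied on the left by at most $4N$ elements of size $O(\delta_j^{1/2})$. This proves the claim. The $\rho_j$ are bounded, so the closure of $\langle S;W\rangle$ contains $R(1)$ for a suitable compact $W$.
\end{proof}

\begin{prop}\label{alltame}
For every $o\in\cE$, all compact subsets of $Z$ are tame.
\end{prop}

\begin{proof}
Let $R$ be the simply connected group with Lie algebra $\fg/\mathfrak n\cong\fz/\fl$, and let $p:G\to R$ be the natural homomorphism. By Lemma \ref{ideal} it suffices to show that $R$ is trivial. The map $p$ is trivial on $H$ and $H^-$, and $p(Z)=R$. The kernel of $p|_Z$ is connected because $R$ is simply connected, so it equals $L$. In particular $L$ is closed in $Z$.

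Let $\Gamma_o$ be the stabilizer of $o$ and put $\Delta:=p(\Gamma_o)$. Lattices in connected Lie groups are finitely generated (see \cite{GS}), hence so is $\Delta$. The flow on $R/\overline\Delta$ is a factor of the flow on $X$, so it is mixing. It is also isometric, since $\Ad(g_t)$ is orthogonal on $\fz/\fl$. Therefore $R/\overline\Delta$ is a point, and $\Delta$ is dense.

We claim that whenever $go\in\cE$, we have $go\sim zo$ for some $z\in Z$ with $p(z)=p(g)$. This is true for $g=e$. Suppose that it is true for $g$, and that $g'=h^-z'hg$ satisfies $g'o\in\cE$, where $h^-\in H^-$, $z'\in Z$ and $h\in H$. Then $hgo$ has precompact forward and backward orbits, and Lemma \ref{su} gives
\[
g'o\sim z'hgo\sim z'go\sim z'zo,\qquad p(z'z)=p(g').
\]
Now $H^-ZH$ is a neighborhood of $e$, the set $\{g:go\in\cE\}$ is dense, and $G$ is connected. So the claim follows by finitely many such moves. Taking $g\in\Gamma_o$, we obtain $\Delta\subset p(\Sigma)$.

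Suppose that $R$ is nontrivial, and take $S$ and $W$ from Lemma \ref{dense}. Choose a compact set $W'\subset Z$ with $e\in W'$ and $p(W')\supset W$. The compact set $A:=W'^{-1}W'\cap p^{-1}(S)$ lies in finitely many cosets $L\sigma$ with $\sigma\in\Sigma$, so it is tame. By \eqref{words} and Lemma \ref{ideal}, the set $p(\langle A;W'\rangle)$ is finite. But lifting initial products to $W'$ shows that it contains the infinite set $\langle S;W\rangle$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may replace $Y$ by $\overline{FY}$. Let us verify (C) for $H$, given $Q$, $Y$ and $r\le1$. Choose $o'\in\cE$ and an admissible sequence $(s_i)$ such that $g_{s_i}o'$ converges to some point $o\in\cE$. The sets $K_1,\dots,K_4$ below are compact and independent of $x\in Q$ and $y\in Y$.

By \eqref{landing}, for $x\in Q$ we have $g_Thx=zh^-o'$ with $h\in H(r/2)$, $z\in Z(1)$ and $h^-\in H^-(1)$. Hence $F_+hx\subset K_1$ and $g_{T+s_i}hx\to zo$. By Lemma \ref{basic}(c) and (b), for $y\in Y$ there is $z'\in Z(1)$ with $z'o\reach_{K_2}y$. By Proposition \ref{alltame}, $o\reach_{K_3}z^{-1}z'o$. Thus $zo\reach_{K_4}y$. Given $\eps>0$, choose $h'\in H(r/2)$ and $t'$ with $g_{[0,t']}h'zo\subset K_4^1$ and $\dist(g_{t'}h'zo,y)<\eps$. By \eqref{concat}, for large $i$ the element $u:=\Phi_{-T-s_i}(h')h$ and the time $T+s_i+t'$ satisfy (C) with $K=(K_1\cup K_4)^2$.

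Proposition \ref{reduction} now gives the first assertion. For the second, use local coordinates $(h,w)\mapsto hwx$ on $X$, with $h\in H$ and $w\in ZH^-$. Every slice of $\cS_Y$ with $w$ fixed has dimension $\dim H$. Marstrand's slicing inequality (see \cite[Lemma 2.6]{EKR}) shows that $\cS_Y$ is thick.
\end{proof}

\section{Joining fractal sets in the space of lattices}\label{lattices}

In this section $G=\SL_d(\R)$, $X=X_d$, $D:=\dim X$, and $F$ is as in \eqref{flow}. Put $U=U^+:=\{u_A\}$ and $U^-:=\{u_A^\top\}$, and use the inner product $\operatorname{tr}(\xi\zeta^\top)$ on $\fg$. The automorphism $g\mapsto(g^\top)^{-1}$ induces a measure-preserving isometry of $X$. It exchanges $U^+$ with $U^-$ and $g_t$ with $g_{-t}$, so every statement below has a time-reversed counterpart.

\begin{thm}[\cite{KM2}, Theorem 1.3]\label{effective}
There is $\kappa>0$ such that for any $f\in C_c^\infty(U)$, $\psi\in C_c^\infty(X)$ and compact $Q\subset X$ there is $C$ with
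\[
\Big|\int_Uf(u)\psi(g_tux)\,dm_U(u)-\int_Uf\,dm_U\int_X\psi\,dm_X\Big|\le Ce^{-\kappa t}\qquad(x\in Q,\ t\ge0).
\]
\end{thm}

This implies (E). Fix $f$ and $Q$, and apply the uniform boundedness principle to the Fr\'echet space of smooth functions supported in a given compact set. It shows that for such $\psi$ one can take $C=C'\|\psi\|_{C^\ell}$, with $C'$ and $\ell$ independent of $\psi$. An explicit version of this is in \cite{KMi}.

Call a probability measure $\mu$ on $X$ \textit{$(M,\eta)$-diffuse} if $\mu(B(x,\rho))\le M\rho^{D-\eta}$ for all $x\in X$ and $0<\rho<1$. Let $r$, $O$, $Q$ and $T$ be as in \eqref{T}. For a probability measure $\sigma$ on $Q$, let $\sigma P^k$ be the law of $x_k$ after $k$ regular steps, when $x_0$ has law $\sigma$.

\begin{lem}\label{diffuse}
Given $r$, $O$ and $\eta>0$, for every large enough $T$ there is $M$ with the following properties.
\begin{enumerate}
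\item[(a)] For every $x\in Q$, all weak-$*$ limit points of $\delta_xP^k$ are $(M,\eta)$-diffuse.
\item[(b)] If $\sigma$ has bounded density with respect to $m_X$, then $\sigma P^k$ is $(M,\eta)$-diffuse for all large $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be a ball of radius $\rho<1$ which meets $Q$. By \eqref{density}, for $x\in Q$ and $j\ge1$,
\begin{equation}\label{dominate}
\delta_xP^j(B)\le2^jm_U(\{w\in U(2r):g_{jT}wx\in B\}).
\end{equation}
Fix a smooth compactly supported $f\ge1_{U(2r)}$. Choose a smooth $\psi\ge1_B$, supported in $Q^3$, with $\int\psi\,dm_X\le C\rho^D$ and $\|\psi\|_{C^\ell}\le C\rho^{-\ell}$. By Theorem \ref{effective}, the right side of \eqref{dominate} is at most $C2^j(\rho^D+\rho^{-\ell}e^{-\kappa jT})$. Put $b:=\kappa/(D+\ell)$, and assume that $\eta bT\ge\log4$.

If $\rho\ge e^{-bkT}$, take $j=\lceil\log(1/\rho)/bT\rceil\le k$. Since $\sigma P^k$ is an average of the measures $\delta_xP^j$, $x\in Q$, we get
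\[
\sigma P^k(B)\le C2^j\rho^D\le C\rho^{D-\eta}
\]
for every $\sigma$. This proves (a), and also (b) at these scales.

Now let $\rho<e^{-bkT}$, with $k$ so large that $\sigma\le2^km_X$. Integrate \eqref{dominate}, with $j=k$, against $\sigma$. The invariance of $m_X$ gives $\sigma P^k(B)\le C4^km_X(B)\le C\rho^{D-\eta}$. None of the constants depends on $\sigma$ or $k$.
\end{proof}

The heart of the proof is the next proposition. That an averaging operator which gains regularity forces sets of large dimension to intersect is familiar from work on distance sets \cite{MSj}. Large dimension is combined with a spectral gap in a related way in \cite{BFLM,LM}.

\begin{prop}\label{junction}
There is $\eta=\eta(m,n)>0$ such that for every compact $Q\subset X$ and every $M$ there is $T_1>0$ as follows. If $\mu^+$ and $\mu^-$ are $(M,\eta)$-diffuse measures on $Q$, then
\[
g_{T_1}v^+x^+=v^-x^-\quad\text{for some }x^\pm\in\supp\mu^\pm\text{ and }v^\pm\in\overline{U^\pm(2)}.
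\]
\end{prop}

Fix a symmetric probability measure $\pi^+$ on $U^+$ with smooth density supported in $U^+(1)$, and let $\pi^-$ be its image in $U^-$ under the automorphism above. Put $\Theta:=\pi^+*\pi^-*\pi^-*\pi^+$, and write $\|\cdot\|$ for the total variation norm. The following lemma is a case of a result of Ricci and Stein \cite{RS}; we include the short proof.

\begin{lem}\label{holder}
There are $N\in\N$ and $c,C>0$ such that $\|\Theta^{*N}*\delta_g-\Theta^{*N}\|\le C|g|^c$ for all $g\in G$.
\end{lem}

\begin{proof}
The measure $\Theta^{*N}$ is the image of $\phi(s)\,ds$, for some $\phi\in C_c^\infty(\R^{4Nmn})$, under a polynomial product map $\Psi:\R^{4Nmn}\to G$. Since $U^+$ and $U^-$ generate $G$, Sard's theorem shows that for some $N$ the map $\Psi$ is a submersion at some point. Then the polynomial matrix $\Psi^{-1}d\Psi$ has a $D\times D$ minor $J$ which is not identically zero. By Cramer's rule, for $\xi\in\fg$ there is a polynomial vector field $V_\xi$, linear in $\xi$, with $\Psi^{-1}d\Psi(V_\xi)=J\xi$.

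Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $0<\eps<1$ put $\phi_\eps:=\phi\,\chi(J/\eps)$. The sublevel set estimate for a nonzero polynomial gives $\|\phi-\phi_\eps\|_1\le C\eps^{c_0}$ for some $c_0>0$. For $f\in C_c^\infty(G)$ and $\|\xi\|=1$, integration by parts gives
\[
\Big|\frac{d}{dt}\int f(\Psi(s)\exp t\xi)\,\phi_\eps(s)\,ds\Big|\le\|f\|_\infty\big\|\operatorname{div}(\phi_\eps V_\xi/J)\big\|_1\le C\eps^{-2}\|f\|_\infty.
\]
So for $g=\exp t\xi$ with $t$ small, the norm in question is at most $C(\eps^{c_0}+\eps^{-2}|t|)$. Take $\eps=|t|^{1/3}$. For $g$ away from $e$ the bound is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{junction}]
Put $\eta:=c/4N$. The constants $C$ below may depend on $Q$ and $M$, but not on $\mu^\pm$, $j$ or $t$. Let $\phi_j$ be a smooth probability density on $G$, supported in $G(2^{-j})$, with $\phi_j\le C2^{jD}$. Let $f_j^\pm$ be the density of $\phi_j*\mu^\pm$ with respect to $m_X$. Once $2^{-j}$ is below the injectivity radius of $Q$, diffuseness gives
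\begin{equation}\label{size}
\|f_j^\pm\|_2^2\le\|f_j^\pm\|_\infty\le C2^{\eta j}.
\end{equation}
For $t\ge0$ put $\pi_t^+:=(\Phi_{-t})_*\pi^+$ and $\pi_t^-:=(\Phi_t)_*\pi^-$. These are symmetric probability measures on $U^+(1)$ and $U^-(1)$. Let $\mathcal A_t$ be the operator on $L^2(X)$ of convolution with
\[
\pi^-*\pi_t^-*\delta_{g_t}*\pi_t^+*\pi^+,
\]
and put $I_j(t):=\langle\mathcal A_tf_j^+,f_j^-\rangle$. We will find $T_1$ such that $I_j(T_1)\ge1/2$ for all large $j$. Then the compact sets $g_{T_1}\overline{U^+(2)}\supp f_j^+$ and $\overline{U^-(2)}\supp f_j^-$ intersect, and letting $j\to\infty$ proves the proposition.

We first bound the increments of $I_j(t)$, uniformly in $t$. Since $\pi_t^-*\delta_{g_t}=\delta_{g_t}*\pi^-$ and $U^+$ is abelian,
\[
\mathcal A_t(f_{j+1}^+-f_j^+)=\pi^-*\delta_{g_t}*\pi^-*\pi^+*v,\qquad\text{where }v:=\pi_t^+*(f_{j+1}^+-f_j^+).
\]
Here $\|v\|_1\le2$ and $\|v\|_\infty\le C2^{\eta j}$. For $u\in U^+(1)$ and $g\in G(2^{-j})$, Lemma \ref{holder} applied to $ugu^{-1}$ gives $\|\Theta^{*N}*\delta_{ug}-\Theta^{*N}*\delta_u\|\le C2^{-cj}$. Since $\phi_{j+1}-\phi_j$ has integral zero, it follows that
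\[
\|\Theta^{*N}*v\|_1\le\|\Theta^{*N}*\pi_t^+*(\phi_{j+1}-\phi_j)\|\le C2^{-cj}.
\]
Convolution with $\Theta$ is a positive self-adjoint operator. H\"older's inequality for the spectral measure of $v$ gives
\begin{align*}
\|\pi^-*\pi^+*v\|_2^2=\langle\Theta*v,v\rangle&\le\langle\Theta^{*N}*v,v\rangle^{1/N}\langle v,v\rangle^{1-1/N}\\
&\le\big(\|\Theta^{*N}*v\|_1\|v\|_\infty\big)^{1/N}\big(\|v\|_1\|v\|_\infty\big)^{1-1/N}\le C2^{(\eta-c/N)j}=C2^{-3\eta j}.
\end{align*}
Hence $\|\mathcal A_t(f_{j+1}^+-f_j^+)\|_2\le C2^{-3\eta j/2}$. The adjoint $\mathcal A_t^*$ is convolution with $\pi^+*\delta_{g_{-t}}*\pi^+*\pi^-*\pi_t^-$, so by symmetry the same bound holds for $\|\mathcal A_t^*(f_{j+1}^--f_j^-)\|_2$. Together with \eqref{size}, this yields
\[
|I_{j+1}(t)-I_j(t)|\le|\langle\mathcal A_t(f_{j+1}^+-f_j^+),f_{j+1}^-\rangle|+|\langle f_j^+,\mathcal A_t^*(f_{j+1}^--f_j^-)\rangle|\le C2^{-\eta j}.
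\]
Choose $j_0$, depending only on $Q$ and $M$, such that these bounds sum to at most $1/4$ over $j\ge j_0$.

It remains to estimate
\[
I_{j_0}(t)=\langle\delta_{g_t}*\pi_t^+*\pi^+*f_{j_0}^+,\ \pi_t^-*\pi^-*f_{j_0}^-\rangle.
\]
As $t$ and $\mu^\pm$ vary, the functions $\pi_t^\pm*\pi^\pm*f_{j_0}^\pm$ have integral $1$, are supported in a fixed compact set, and are uniformly Lipschitz. So they form a precompact subset of $L^2(X)$. The flow is mixing by Moore's theorem, hence $I_{j_0}(t)\to1$ uniformly in $\mu^\pm$ as $t\to\infty$. Choose $T_1$ so that $I_{j_0}(T_1)\ge3/4$ for all $\mu^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrices}]
We may replace $Y$ by $\overline{FY}$. By Proposition \ref{reduction} it suffices to verify (C) for $U^+$, and we do so with $3r$ in place of $r$, where $r\le1$. Choose $O$ as in \S\ref{random}, containing $Y$ and the compact set of starting points, and let $Q=\overline O$. Take $\eta$ from Proposition \ref{junction}. Then take $T$ and $M$ from Lemma \ref{diffuse}, for both directions of time, and finally take $T_1$ from Proposition \ref{junction}. Put $K_0:=g_{[-T,T]}Q^1$. By \eqref{shadow}, trajectories built from regular steps stay in $K_0^2$. All these choices are independent of $x\in Q$, $y\in Y$ and $\eps\in(0,1)$, which we now fix.

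Let $\mu^+$ be a weak-$*$ limit point of $\delta_xP^k$. It is an $(M,\eta)$-diffuse measure on $Q$. Every $x^+\in\supp\mu^+$ can be written as
\begin{equation}\label{forward}
x^+=\lim_{i\to\infty}g_{s_i}w_ix,\qquad\text{with }s_i\to\infty,\quad w_i\in U^+(2r),\quad g_{[0,s_i]}w_ix\subset K_0^2.
\end{equation}

Next choose $s_0>0$ with $e^{-\lambda s_0}<\eps$. Let $B\subset O$ be a ball about $g_{-s_0}y$ so small that $g_sB\subset B(g_{s-s_0}y,\eps)$ for $0\le s\le s_0$. Start from the normalized restriction of $m_X$ to $B$, and make $k$ regular steps backward in time, using $U^-$. By Lemma \ref{diffuse}(b), for large $k$ the resulting measure $\mu^-$ on $Q$ is $(M,\eta)$-diffuse. Almost every point for $\mu^-$ has the form $x^-=g_{-kT}wx'$, where $x'\in B$, $w\in U^-(2r)$ and $g_{[0,kT]}x^-\subset K_0^2$. For $0\le s\le s_0$, the point $g_{kT+s}x^-=\Phi_s(w)g_sx'$ is within $2e^{-\lambda s}+\eps$ of $g_{s-s_0}y$. Put $t':=kT+s_0$. Passing to the closure and using \eqref{contract}, we obtain
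\begin{equation}\label{backward}
g_{[0,t']}v^-x^-\subset K_0^5,\qquad\dist(g_{t'}v^-x^-,y)\le5\eps
\end{equation}
for all $x^-\in\supp\mu^-$ and $v^-\in\overline{U^-(2)}$.

Proposition \ref{junction} gives $g_{T_1}v^+x^+=v^-x^-$. With $s_i$ and $w_i$ as in \eqref{forward}, put $u_i:=\Phi_{-s_i}(v^+)w_i$, which lies in $U^+(3r)$ for large $i$. By \eqref{concat}, $g_{[0,s_i]}u_ix\subset K_0^4$, and $g_{s_i+s}u_ix\to g_sv^+x^+$ uniformly for $0\le s\le T_1+t'$. By \eqref{backward}, for large $i$ the trajectory of $u_ix$ up to time $s_i+T_1+t'$ lies in
\[
K:=\big(K_0^5\cup g_{[0,T_1]}Q^2\big)^1
\]
and ends within $6\eps$ of $y$. Since $K$ does not depend on $x$, $y$ or $\eps$, this proves (C).
\end{proof}

\section{Further questions on prescribed and forbidden limit points}\label{questions}

The trajectories constructed here are only required to avoid infinity. Our arguments leave the following problems open.
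\begin{enumerate}
\item[(a)] In the setting of Theorem \ref{general}, let $y,y'\in X$ be such that $y'\notin\overline{Fy}$. Is the set of $x$ with $y\in\Omega(x)$ and $y'\notin\Omega(x)$ thick? This is the general form of the problem raised in \cite{EKR}.
\item[(b)] For two norms $\nu,\nu'$ on $\R^d$, must $\DI_{\nu,\vom}\smallsetminus\DI_{\nu',\vom}$ be either empty or thick? See \cite{MS} for results on $\ell^p$ norms in the plane.
\end{enumerate}
The proof in \S\ref{holonomy} translates trajectories by elements of $Z$, which preserves precompactness but not the avoidance of a point. The method of \S\ref{lattices} seems better suited to these questions. One would need to show that the segment of length $T_1$ in Proposition \ref{junction} can be kept away from the forbidden set, and to allow targets with unbounded orbits.

\end{document}
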